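\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{surgerylemma}[theorem]{Surgery lemma}
\newtheorem{closinglemma}[theorem]{Closing lemma}
\newtheorem{finitenesslemma}[theorem]{Finiteness lemma}
\newtheorem{specializationlemma}[theorem]{Specialization lemma}

\def\proofend{\hbox to 1em{\hss}\hfill $\blacksquare $\bigskip }
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\m{{\mathfrak m}}
\def\K{{\mathcal K}}
\def\cL{{\mathcal L}}
\def\M{{\mathcal M}}
\def\ord{\operatorname{ord}}

\begin{document}

\title{A note on Pontryagin numbers of rationally highly connected manifolds with $S^1$-symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
This note determines, up to multiples and in all large dimensions, the Pontryagin numbers of simply connected $S^1$-manifolds whose first $r$ homotopy groups are finite. The problem comes from attempts to extend the vanishing of the $\hat A$-genus beyond spin manifolds, which we recall first.

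By a theorem of Atiyah and Hirzebruch \cite{AH}, a closed connected spin manifold with a non-trivial circle action has $\hat A=0$. H.~and R.~Herrera \cite{HH} claimed that the spin condition can be replaced by finiteness of $\pi_2$. Amann and Dessai \cite{AD,AD2} disproved this in every dimension $4k\geq 8$. Their examples are simply connected, have $\pi_2\cong\Z/2$ and are bordant to $\C P^{2k}$. Wiemeler \cite{Wi} obtained examples in the same bordism class with other prescribed $\pi_1$ and $\pi_2$. All these manifolds have $p_1\neq 0$ rationally.

The hypothesis of \cite{HH} was then strengthened to finiteness of $\pi_2$ and $\pi_4$ (see \cite{HH2}). Wiemeler \cite{Wi} found further gaps in the argument. One of them is that the fixed point set of $\Z/2\subset S^1$ may be non-orientable. He showed that the conclusion does hold under the stronger hypothesis if no finite isotropy group has even order.

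We show that in large dimensions the action imposes no condition on any Pontryagin number, however many homotopy groups are assumed finite. Let $r\geq4$. Call a closed manifold \emph{$r$-finite} if it is simply connected, $\pi_2\cong\Z/2$, and $\pi_i$ is finite for all $i\leq r$. On such a manifold every Pontryagin number involving a class $p_j$ with $4j\leq r$ vanishes. Our main result (Theorem \ref{main}) is the converse: \emph{in all sufficiently large dimensions $4k$, every oriented bordism class on which these numbers vanish has a positive multiple represented by an $r$-finite manifold with smooth effective $S^1$-action.} For $r=4$ we prove this in all dimensions $4k\geq16$ (Theorem \ref{four}). We also show that every compact Lie group acts effectively on $r$-finite manifolds with $\hat A\neq0$ (Corollary \ref{groups}).

The manifolds are built from their fixed point data, one isotropy group at a time, as is usual in equivariant bordism (see \cite{HT}). Non-orientable $\Z/2$-fixed sets give the necessary freedom. The remaining obstruction lies in a graded module, and we show that this module is finite-dimensional by specializing it at every genus.

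\bigskip
Manifolds are smooth and compact. They are oriented, except possibly for $\Z/2$-fixed sets and their quotients. Actions are smooth, and cohomology is rational unless stated otherwise. We put $s=\lfloor r/4\rfloor$ and $d=2s+1$. For a bundle with total Pontryagin class $\prod(1+x_i^2)$ let $P_j=\sum x_i^{2j}$. Characteristic classes of equivariant bundles are taken equivariantly, and $u$ is the generator of $H^2(BS^1)$. We use two standard facts.

(B) By the Pontryagin--Thom theorem, the bordism group of manifolds whose stable tangent bundle is induced from a fixed bundle over a space $B$ is rationally the homology of $B$, twisted by $w_1$ of the bundle. Suppose that $B$ arises from a classifying space with polynomial cohomology as the homotopy fibre of some of the polynomial generators, viewed as a map to a product of spaces $K(\Q,2i)$. Then $H^*(B)$ is the polynomial ring on the remaining generators. Hence the characteristic numbers in these can be prescribed freely up to a common positive factor, and if they vanish a multiple of the manifold bounds over $B$.

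(L) If $S^1$ acts on $X$, freely on $\partial X$, and $x\in H^*_{S^1}(X)$, then $\langle x,[\partial X/S^1]\rangle$ is, up to sign, the residue at $u=0$ of $\sum_F\int_Fx/e(\nu_F)$, see \cite{Ka}. Here $F$ runs over the fixed components and $\nu_F$ is the normal bundle. If $X$ is closed, the sum is a polynomial in $u$ with constant term $\langle x,[X]\rangle$.

The first lemma uses surgery in the orbit space of the free part, as Wiemeler \cite{Wi} did for $\pi_2$.

\begin{surgerylemma}
Let $G$ be a compact connected Lie group and $X$ a closed $G$-manifold with $\dim X-\dim G\geq 2r+3$. Suppose that $P_1(TX),\ldots,P_s(TX)$ are pulled back from $BG$, and that the set $S$ of points with non-trivial isotropy satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $S$ has codimension at least $r+2$;
\item[(b)] $r=4$, and $S$ is a submanifold each of whose components has codimension at least $6$ or is non-orientable of codimension $4$.
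\end{itemize}
Then $X$ is equivariantly bordant to an $r$-finite manifold with effective $G$-action.
\end{surgerylemma}

\noindent {\bf Proof:} Put $X_0=X-S$. Then $W=X_0/G$ is the interior of a compact manifold. The bundles $TX_0/G$ and $X_0\to W$ define a map $W\to BSO\times BG$. Let $P_j(TX)$ be the image of $\gamma_j\in H^{4j}(BG)$. For $j\leq s$ choose integral classes on $BSO\times BG$ which vanish on $W$ and are rationally non-zero multiples of $P_j-\gamma_j$. Our map lifts to the homotopy fibre $B$ of the resulting map to $\prod_{j\leq s}K(\Z,4j)$.

The space $B$ has finite type and $TW$ is stably induced from $B$. By surgery below the middle dimension (\cite{Wa}, Theorem 1.2), finitely many surgeries over $B$ make $W\to B$ an $(r+1)$-connected map. The principal bundle extends over their trace. So $X$ is equivariantly bordant to a manifold $X'=X_0'\cup S$, where $X'_0$ has an $(r+1)$-connected map to the homotopy fibre of $B\to BG$. This is also the fibre of $BSO\to\prod_{j\leq s}K(\Z,4j)$. It is simply connected, has $\pi_2\cong\Z/2$, and has finite $\pi_i$ for $i\leq4s+3$.

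In case (a) the inclusion $X_0'\subset X'$ is $(r+1)$-connected and we are done. In case (b) it is $3$-connected, and $H_4(X',X_0';\Q)=0$ by the Thom isomorphism with twisted coefficients. Thus $H_i(X';\Q)=0$ for $0<i\leq4$, and the rational Hurewicz theorem applies.\proofend

Let $A=\Q[a_j\mid j>s]$, graded by $\deg a_j=2j$, and let $\m$ be the ideal generated by the $a_j$. Put $\Theta=\exp(\sum_{j>s}a_jP_j)$. By Thom's theorem, $[X]\mapsto\langle\Theta(TX),[X]\rangle$ identifies $A_n$ with the subspace of $\Omega^{SO}_{2n}\otimes\Q$ on which all numbers involving $p_1,\ldots,p_s$ vanish.

Let $X$ be an $S^1$-manifold of dimension $2n$ without fixed points on $\partial X$. We say that $X$ has \emph{type} $N=(N_1,\ldots,N_s)$ if $P_j(TX)=N_ju^{2j}$ for $j\leq s$. If moreover the action on $\partial X$ is free, we call $X$ a \emph{block}. The \emph{series} of $X$ is
$$\Phi(X)=\sum_F\int_F\frac{\Theta(TX)}{e(\nu_F)}\in A((u)).$$
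It is homogeneous of degree $n$ if we put $\deg u=-1$. In particular it is even or odd in $u$ according to the parity of $n$.

\begin{closinglemma}
Let $X$ have type $N$.
\begin{itemize}
\item[(i)] Suppose that all isotropy groups on $\partial X$ lie in $\Z/2$, and that the normal bundle $\eta$ of $Y=X^{\Z/2}$ has constant rank $2a>0$. Suppose that $\langle e(\eta)Q,[\partial Y/S^1]\rangle=0$ for every polynomial $Q$ in $u$ and the Pontryagin classes of $TY$ and $\eta$. Then a positive multiple of $X$ can be enlarged to a block of type $N$ by adding orbits with isotropy in $\Z/2$. If $\dim Y\geq4$ and $Y$ has no closed component, the $\Z/2$-fixed set of the block can be taken connected and non-orientable.
\item[(ii)] If $X$ is a block and $\Phi(X)\in A[[u]]$, then a positive multiple of $X$ can be enlarged to a closed manifold of type $N$ by adding free orbits. Its rational bordism class is the same multiple of the constant term of $\Phi(X)$.
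\end{itemize}
\end{closinglemma}

\noindent {\bf Proof:} The classes $P_j(TX)-N_ju^{2j}$, $j\leq s$, define a map from the Borel construction of $X$ to $\prod K(\Q,4j)$. Fix a null-homotopy of it.

(i) Put $Z=\partial Y/S^1$ and $H=(S^1\times O(2a))/\{\pm(1,I)\}$. The frames of $\eta|_{\partial Y}$ form a principal $H$-bundle over $Z$. Conversely, a principal $H$-bundle $P\to W$ defines an $S^1$-manifold $D_W=P\times_{O(2a)}D^{2a}$. Its isotropy is $\Z/2$ on the zero section and trivial elsewhere, and $D_Z$ is a tubular neighborhood of $\partial Y$ in $\partial X$. An orientation of $D_W$ is an orientation of $TW\oplus\det$, where $\det$ is the determinant line bundle of $P$. These data are classified by maps to $B_0=BSO\times BH$.

Let $B$ be the homotopy fibre of the classes $P_j(TW)+P_j(\eta)-N_ju^{2j}$, $j\leq s$, on $B_0$. The projection from the Borel construction of $D_W$ to $W$ has homotopy fibre $B\Z/2$, so it is an isomorphism in rational cohomology. Therefore lifts of $W\to B_0$ to $B$ correspond, naturally in $W$ and up to homotopy, to null-homotopies as above for $D_W$. In particular $Z$ comes with a lift.

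The orientation double cover of $B_0$ has polynomial cohomology, and its anti-invariant part is $e(\eta)H^*(B_0)$. As in (B), the twisted cohomology of $B$ is a quotient of this. By hypothesis, then, a multiple of $Z$ bounds a manifold $W$ over $B$. Glue $D_W$ to the same multiple of $X$ along the copies of $D_Z$. The action on the new boundary is free and the null-homotopies fit together, so we obtain a block of type $N$. If $\dim Y\geq4$, surgery on $0$-spheres makes $W$ connected and $\pi_1(W)\to\pi_1(B)=\Z/2$ surjective. This gives the last assertion.

(ii) Now $\partial X/S^1$ maps to the homotopy fibre of the classes $P_j-N_ju^{2j}$, $j\leq s$, on $BSO\times BS^1$. By (L), its characteristic numbers in $u$ and the $P_j$, $j>s$, are multiples of the coefficients of the polar part of $\Phi(X)$. By (B) a multiple of it bounds, and we glue in the circle bundle over the null-bordism. The bordism class is given by (L).\proofend

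Let $\cL(N)$ be the rational span of the series of all blocks of type $N$. Products of blocks are blocks, so $\cL(N)\cL(N')\subset\cL(N+N')$. Trivial actions and (B) give $A\subset\cL(0)$. To describe further elements put
$$g(u)=u^{-1}\exp\Bigl(\sum_{j>s}a_ju^{2j}\Bigr),\qquad \psi_l=(\log g)^{(l)}.$$

First, take a complex bundle of rank $a$ with $c_1=\ldots=c_{2s}=0$ over a closed stably framed $2f$-manifold. Its disc bundle, with scalar multiplication, is a block of type $(a,\ldots,a)$. Suppose that $y_1,\ldots,y_a$ are the roots of a rational polynomial and $\sum y_i^l=0$ for $0<l<d$. Prescribing the Chern numbers by (B), we find that
\begin{equation}\label{disc}
\text{the coefficient of $\tau^f$ in }\prod_{i=1}^a g(u+\tau y_i)
\end{equation}
lies in $\cL(a,\ldots,a)$. The $l$-th roots of unity, with $a=f=l\geq d$, give a non-zero multiple of $g^l\psi_l$.

Second, let $X$ be a block of type $N$ and dimension $2n$, and let $a\geq n$, $a>0$. Let $S^1$ act on $X$ through $z\mapsto z^2$ and on $D^{2a}$ by scalar multiplication. Part (i) of the closing lemma applies to $X\times D^{2a}$, since $\dim\partial Y/S^1=2n-2<2a$. Hence
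\begin{equation}\label{double}
g(u)^a\,\Phi(X)(2u)\in\cL\bigl((4^jN_j+a)_j\bigr).
\end{equation}

For $m(x)=\sum m_hx^h\in\Z[x]$ put
$$g^m=\prod_hg(2^hu)^{m_h},\quad |m|=m(1),\quad N(m)=(m(4^j))_{1\leq j\leq s},\quad\sigma_h(m)=m_h-\sum_{i>h}m_i.$$
Call $m$ \emph{balanced} if all $\sigma_h(m)\geq0$. For example, $v_i=\sum_{h\leq i}2^{i-h}x^h$ has $\sigma_h(v_i)=1$ for $h\leq i$. Iterating (\ref{double}) gives
\begin{equation}\label{bal}
g^m\in\cL(N(m))\ \text{ for balanced }m,\qquad g^{lv_i}\psi_l(2^iu)\in\cL(N(lv_i))\ \text{ for }l\geq d.
\end{equation}

Only blocks of the same type can be combined, so we now fix one ray of types. Put
$$\delta(x)=\prod_{j=0}^s(x-4^j),\quad c_0=3\prod_{j=1}^s(1+4^j),\quad K=3c_02^{s+4},\quad b=c_02^{K+s+4},$$
$$\omega'=c_0(v_{K+s+1}+2^{K+1}v_s),\qquad\omega=\omega'+b.$$
Then
\begin{equation}\label{size}
|\omega|<\tfrac32b=K2^{K-1}<3^K.
\end{equation}
For $p\in\Z[x]$ one has $N(\delta p)=0$ and $\sum_h\sigma_h(\delta p)x^h=(x-2)p(x)\prod_{j=1}^s(x-4^j)$. Since $(x-2)v_K=x^{K+1}-2^{K+1}$, it follows that $\omega'+\delta p$ is balanced for $p=1,x,\ldots,x^K$ and for $p=v_K$.

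Let $\M_k$ be the rational span of the series of those blocks of type $N(k\omega)$ which satisfy condition (a) of the surgery lemma. It is an $A$-module, and $\M_k\M_{k'}\subset\M_{k+k'}$. A product of blocks satisfies (a) as soon as one factor is a disc bundle as above of rank at least $b$. Put $E=g^\delta$ and $E_*=g^{\delta v_K}=\prod_{i\leq K}E(2^iu)^{2^{K-i}}$. From (\ref{bal}) we get, for $i\leq K$ and $l\geq d$,
\begin{equation}\label{supply}
g^\omega,\ g^\omega E(2^iu),\ g^\omega E_*\in\M_1,\qquad g^{l\omega}\psi_l(2^iu)\in\M_l,\qquad g^{k\omega}\psi_{kb}\in\M_k.
\end{equation}
The obstruction module is
$$C_k=A((u^2))\big/\bigl(\M_k^{ev}+u^2A[[u^2]]\bigr),$$
where $\M_k^{ev}$ denotes the even part. It is a graded $A$-module generated by $1,u^{-2},u^{-4},\ldots$. We want to show that some $C_k$ vanishes in large degrees.

\begin{finitenesslemma}
For each $k$ and all large $n$, the module $\M_k$ contains a homogeneous series with leading term $u^{-n}$. Moreover, $C_k$ is finitely generated over $\Q[a_{s+1},\ldots,a_{j_0}]$ for some $j_0$.
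\end{finitenesslemma}

\noindent {\bf Proof:} Put $f=n-k|\omega|$. If $f\geq d^2$ we can write $f=dL+(d+1)L'$ with $L\geq0$ and $0\leq L'<d$. In (\ref{disc}) take $a=kb$, and let the $-y_i$ be the roots of
$$(x^d-\alpha_1)(x^d-\alpha_2)(x^d-\alpha_3)(x^{d+1}-\beta)\,x^{a-4d-1}.$$
Multiply by $g^{k\omega'}$ and take the coefficient of $\alpha_1^{k_1}\alpha_2^{k_2}\alpha_3^{k_3}\beta^{L'}$, where $k_1+k_2+k_3=L$. This is an element of $\M_k$. Up to a non-zero constant and modulo $\m^2$ it equals
\begin{equation}\label{lin}
u^{-n}+\sum_j\Bigl(e_j+d\sum_{h=1}^3\sum_{i=1}^{k_h}(-1)^{di}\binom{2j}{di}\Bigr)a_ju^{2j-n},
\end{equation}
with $e_j$ independent of $(k_1,k_2,k_3)$. This proves the first claim. Hence there is a $c$ with $u^{-2i}\in\m C_k$ for all $i>c$.

Let $n$ be large and even. The degree $n$ part of $C_k/\m^2C_k$ is spanned by $u^{-n}$ and the $a_ju^{2j-n}$ with $n-2c\leq2j\leq n$. Let a rational linear form on it take the values $\gamma$ and $\gamma_j$ on these elements, and put $q_l=(-1)^l\sum_j\gamma_j\binom{2j}l$. The form vanishes on (\ref{lin}). Comparing the triples $(i,0,L-i)$ and $(i-1,1,L-i)$ gives
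$$q_d=q_{2d}=\ldots=q_{Ld}.$$
Now $\binom{2j}l/\binom nl$ is a polynomial in $l$ of degree exactly $n-2j$. So $q_l=(-1)^l\binom nlR(l)$ with $\deg R\leq2c$, and $R=0$ only if all $\gamma_j=0$. As $d$ is odd, the numbers $R(d),R(2d),\ldots,R(Ld)$ all vanish or alternate in sign. For $L>2c+1$ this forces $R=0$, and then $\gamma=0$ as well.

Thus $C_k/\m^2C_k$ is finite-dimensional, and $a_jC_k\subset\m^2C_k$ for all $j$ beyond some $j_0$. The graded Nakayama lemma gives first $\m C_k=(a_{s+1},\ldots,a_{j_0})C_k$, and then the second claim.\proofend

Given a homomorphism $\varphi:A\to\C$, let $V_k\subset\C((u))$ be the complex span of $\varphi(\M_k)$. Then $C_k\otimes_\varphi\C=0$ if and only if $V_k$ contains even series of every even order $\leq0$. In the next lemma $g$, $\psi_l$, $E$ and $E_*$ denote their images under $\varphi$.

\begin{specializationlemma}
If $\varphi(\m)\neq0$, then some $V_k$ contains even series of every even order $\leq0$. The bound $0$ can be replaced by any given number, unless $g=e^{q(u)}\coth(cu/2)$ for a polynomial $q$ and a constant $c\neq 0$.
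\end{specializationlemma}

\noindent {\bf Proof:} Suppose that some $V_k$ contains a non-zero series of positive order. Passing to its even or odd part and squaring, we may assume that it is even. Multiplying a high power of it with the series of the finiteness lemma proves the stronger claim. So assume from now on that no $V_k$ contains such a series.

\medskip
\emph{Step 1: degree bounds.} For $h=0,1,2$ let $\K_h\subset\C((u))$ be the field generated over $\C$ by the $E(2^iu)$ and $\psi_l(2^iu)$ with $i\leq h$ and $l\geq d$. Put $\K=\K_2$. Let $t\in\K$ be non-constant with a pole of order $e\geq0$ at $u=0$, and suppose that $g^{k\omega}t\in V_k$. We claim that
\begin{equation}\label{deg}
[\K:\C(t)]\leq k|\omega|+e.
\end{equation}
Otherwise there are $D=k|\omega|+e+1$ monomials $z_1,\ldots,z_D$ in the generators of $\K$ which are linearly independent over $\C(t)$. By (\ref{supply}) there is a $k_0$ with $g^{k_0\omega}z_i\in V_{k_0}$ for all $i$. The series $g^{(k_0+pk)\omega}z_it^j$, $0\leq j\leq p$, are $D(p+1)$ linearly independent elements of $V_{k_0+pk}$. Their poles have order at most $(D-1)p+O(1)$. For large $p$ a non-zero combination has positive order, contrary to our assumption.

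The series $\psi_l$ has a pole of order $l$. So (\ref{size}), (\ref{supply}) and (\ref{deg}) give
\begin{equation}\label{psi}
[\K:\C(\psi_l)]<\tfrac52\,l\qquad\text{whenever $b$ divides $l$.}
\end{equation}
Thus $\K$ is the function field of a compact Riemann surface $\Sigma$, and the order in $u$ defines a point $o\in\Sigma$. Since $\psi_d/\psi_{d+1}\in\K_0$ has order one, $[\K_0:\C(\psi_l)]\geq l$. Hence $[\K_2:\K_0]\leq2$, so $\K_0=\K_1$ or $\K_1=\K_2$. In both cases $\K$ is stable under $u\mapsto2u$. This substitution defines a holomorphic map $\rho:\Sigma\to\Sigma$ which fixes $o$ with derivative $2$.

Up to a constant factor,
$$E=\exp\Bigl(\sum_{j>s}\varphi(a_j)\delta(4^j)u^{2j}\Bigr).$$
So $E$, and likewise $E_*$, is non-constant of order zero. By (\ref{supply}) and (\ref{deg}), the functions $E(2^Ku)$ and $E_*$ have degree at most $|\omega|$ on $\Sigma$. The first has degree at least $(\deg\rho)^K$, so $\deg\rho\leq2$ by (\ref{size}).

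\medskip
\emph{Step 2: $\K=\C(u)$ or $\K=\C(e^{cu})$.} If $\deg\rho=1$, then $\rho$ is an automorphism of infinite order with a fixed point. So $\Sigma$ is a sphere and has a coordinate $z$ with $z(o)=0$ and $z\circ\rho=2z$. This coordinate is a multiple of $u$.

Let $\deg\rho=2$. The meromorphic form $\theta=d\psi_d/\psi_{d+1}$ has expansion $du$ at $o$. So $\rho^*\theta=2\theta$, and
$$\ord_x\theta+1=e_x(\ord_{\rho(x)}\theta+1),$$
where $e_x$ is the ramification index. The finite set of zeros and poles of $\theta$ therefore contains its preimage. It follows that $\rho$ permutes this set and that $e_x=2$ on it. Going around a cycle gives $\ord_x\theta=-1$. So $\theta$ has no zeros and only simple poles. If it had no poles, $\Sigma$ would be a torus and $\rho$ would have degree $4$. Hence $\Sigma$ is a sphere, and $\theta=d\lambda/(c\lambda)$ for a coordinate $\lambda$ with $\lambda(o)=1$. That is, $\lambda=e^{cu}$.

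\medskip
\emph{Step 3: $g=e^q\coth(cu/2)$.} Each pole of $\psi_d$ with $u\in\C$, respectively $\lambda\in\C^*$, is a pole of $\psi_l$ of order greater than $l-d$. By (\ref{psi}) there are at most two such poles. They include $o$ and are symmetric under $u\mapsto-u$. If $\K=\C(u)$, the only one is $u=0$. Then $\sum\varphi(a_j)u^{2j}$ is a polynomial and $E$ is not rational, a contradiction.

So $\K=\C(\lambda)$, and the poles of $\psi_d$ in $\C^*$ lie in $\{\pm1\}$. Writing $\delta=\sum\delta_ix^i$ and regarding $\psi_d$ as a function of $\lambda$, we have
$$(\log E)^{(d)}=\sum_{i=0}^{s+1}\delta_i2^{id}\psi_d(\lambda^{2^i}),$$
where derivatives are still taken with respect to $u$. As $E$ is rational in $\lambda$, the left side vanishes at $\lambda=0$ and $\lambda=\infty$. The term $i=s+1$ shows that $\psi_d$ has no pole there. It then vanishes there, because $d$ is odd and so $\delta(2^d)\neq0$. At a primitive $2^{s+2}$-th root of unity only the term $i=s+1$ can have a pole. Let $\beta\in\Z$ be the order of $E$ at such a point. Comparing principal parts gives $\psi_d=(\log h)^{(d)}$, where
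$$h=\cosh^\beta(cu/2)/\sinh(cu/2).$$
Thus $g=e^qh$ with $q$ an even polynomial of degree at most $2s$. The factor $e^q$ cancels in $E_*$, so the order of $E_*$ at $\lambda=0$ is
$$\tfrac12(1-\beta)\delta(2)v_K(2)=(1-\beta)\delta(2)(K+1)2^{K-1}.$$
Since $E_*$ has degree at most $|\omega|<K2^{K-1}$, we conclude that $\beta=1$.

\medskip
\emph{Step 4: the remaining case.} Here $\varphi$ is the signature up to scaling. We use only blocks in which, for each $i$, the weight $2^i$ has multiplicity $l\omega_i$ at every fixed point, for one large even $l$. The factor $e^q$ multiplies all their series by the same even unit. So we may assume that $g=t=\coth(cu/2)$, and then $d/du=\frac c2(1-t^2)\,d/dt$.

Let $U_a$ be the span of the series of the disc bundles of rank $a$ considered above. We claim that $U_a\supset\C[t^2]$ for large even $a$. Let $R\subset\C[t,t^{-1}]$ be the algebra generated by the $\psi_i$ with $i\geq d$, and give $\psi_i$ weight $i$. For $i\geq2d$ the extreme terms of $\psi_i$ and of $\psi_d\psi_{i-d}$ are non-zero multiples of $t^i-t^{-i}$ and of $t^i+t^{-i}$. So $R$ has finite codimension, and the largest ideal of $\C[t,t^{-1}]$ contained in $R$ is non-zero. This ideal is stable under $d/du$, so it contains a power of $t^2-1$. Since $\psi_{d+1}$ is a function of $t^2$ with a simple zero at $t^2=1$, it follows that $R\supset\C[t^2,t^{-2}]$.

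Using the extreme terms again, we see that for large even $a$ each $t^{2i}$ with $|2i|\leq a$ is a combination of monomials of weight at most $a$. Such a monomial times $t^a$ lies in $U_a$. Hence $1,t^2,\ldots,t^{2a}\in U_a$. For even $f\geq d^2$, the series (\ref{disc}) used in the finiteness lemma are even polynomials in $t$ of degree exactly $a+f$. This proves the claim.

Finally, for even $l\geq d$ consider $p_i=g^{lv_i}$ and $q_i=p_i\,\psi_l(2^iu)$. Both are rational functions of $t^2$. Away from $\lambda=1$, which is the point $t=\infty$, the function $p_i$ has no poles, and its zeros are the points with $\lambda^{2^{i+1}}=1$. These zeros have order $l$, because $\sigma_h(v_i)=1$. The function $\psi_l(2^iu)$ has poles of order $l$ exactly at $\lambda^{2^{i+1}}=1$. So $p_i$ and $q_i$ are coprime elements of $\C[t^2]$. Write $\omega'$ as a sum of polynomials $v_i$. By (\ref{bal}) and the claim for $a=lb$, the space $V_l$ contains the product of the corresponding ideals $(p_i,q_i)$. This product is $\C[t^2]$.\proofend

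\begin{theorem}\label{main}
For each $r\geq4$ there is a number $D(r)$ with the following property. For a closed oriented manifold $X$ whose dimension is divisible by four and at least $D(r)$, the following are equivalent:
\begin{itemize}
\item[(i)] All Pontryagin numbers of $X$ involving a class $p_j$ with $0<4j\leq r$ vanish.
\item[(ii)] A positive multiple of $X$ is oriented bordant to a closed simply connected manifold $M$ with smooth effective $S^1$-action such that $\pi_2(M)\cong\Z/2$ and $\pi_i(M)$ is finite for all $i\leq r$.
\end{itemize}
\end{theorem}

\noindent {\bf Proof:} By the rational Hurewicz theorem, (ii) implies (i).

For the converse let $S_k\subset\operatorname{Spec}A$ be the support of $C_k$. By the finiteness lemma, $S_k$ is the spectrum of $A/\operatorname{Ann}C_k$. This ring is Noetherian, since it embeds in the endomorphisms of a finitely generated module over $\Q[a_{s+1},\ldots,a_{j_0}]$.

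As $A$ is countable, every prime ideal is the kernel of some $\varphi:A\to\C$. By Nakayama's lemma it lies outside $S_k$ if and only if $V_k$ contains even series of every even order $\leq0$. This condition passes from $k$ to its multiples. So the closed sets $S_{k!}$ decrease, and hence stabilize. By the specialization lemma their intersection lies in $\{\m\}$. Thus $S_k\subset\{\m\}$ for some $k$, and every $a_j$ acts nilpotently on $C_k$. By the finiteness lemma, $C_k$ is finite-dimensional.

Let $x\in A_n$ be the class of $X$. If $n$ is large, $x$ vanishes in $C_k$. Taking disjoint unions and reversing orientations, we find a non-empty block of dimension $2n$ which satisfies (a) and whose series is a positive multiple of $x$ modulo $u^2A[[u^2]]$. Part (ii) of the closing lemma gives a closed $S^1$-manifold of type $N(k\omega)$ which satisfies (a) and is rationally bordant to a positive multiple of $X$. Take a further multiple to remove torsion, and apply the surgery lemma.\proofend

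The $\hat A$-genus sends $a_j$ to the coefficient of $x^{2j}$ in $\log\frac{x/2}{\sinh(x/2)}$, which is non-zero. So Theorem \ref{main} gives $r$-finite $S^1$-manifolds with $\hat A\neq0$. The same lemmas give such manifolds for every group.

\begin{corollary}\label{groups}
Let $G$ be a compact Lie group and $r\geq4$. In every sufficiently large dimension divisible by four there is an $r$-finite manifold $M$ with smooth effective $G$-action and $\hat A(M)\neq0$.
\end{corollary}

\noindent {\bf Proof:} By embedding $G$ we may assume that $G=SO(2m)$ with $m\geq2$. Let $T=(S^1)^m$ be its maximal torus, and let $\varphi=\hat A$. Then $g$ has no zeros, so the stronger form of the specialization lemma holds. Hence for some $k$ the finitely generated graded module $A((u^2))/(\M_k^{ev}+u^{2m}A[[u^2]])$ vanishes after specialization at $\varphi$. It is therefore annihilated by a homogeneous $x\in A$ with $\hat A(x)\neq0$. The closing lemma gives closed $S^1$-manifolds $X_1,\ldots,X_m$ of one type $N$, satisfying (a), such that the leading term of $\Phi(X_i)$ is a positive multiple of $xu^{2i-2}$.

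The $G$-manifold $X=G\times_T(X_1\times\ldots\times X_m)$ satisfies (a). Let $u_1,\ldots,u_m$ be the standard generators of $H^2(BT)$. For $j\leq s$ we have $P_j(TX)=P_j(\mathfrak g)+N_j\sum u_i^{2j}$, which comes from $BG$. Since $G/T$ is stably parallelizable of dimension $2m(m-1)$, integration over the fibre shows that the class of $X$ is a non-zero multiple of
$$x^m\int_{G/T}u_2^2u_3^4\cdots u_m^{2m-2}=\pm2^{m-1}x^m.$$
So $\hat A(X)\neq0$. Multiply $X$ by a manifold with trivial action and $P_1=\ldots=P_s=0$ which represents a positive multiple of $a_j$, for any large $j$. Then apply the surgery lemma.\proofend

For $r=4$, the case considered in \cite{HH2,Wi}, a direct computation replaces the specialization lemma.

\begin{theorem}\label{four}
One can take $D(4)=16$. In particular, in every dimension $4k\geq16$ there is a closed simply connected manifold with finite $\pi_2$, $\pi_3$ and $\pi_4$, smooth effective $S^1$-action and $\hat A\neq0$.
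\end{theorem}

\noindent {\bf Proof:} Here $s=1$. Define $C$ in the same way as $C_k$, using the blocks of type $N_1=10$ which satisfy condition (b) of the surgery lemma. Let $C^n$ be its part of degree $n$. As in Theorem \ref{main}, it suffices to show that $C^n=0$ for even $n\geq8$. In Steps 1 and 2 we multiply all series by the unit $\exp(-\sum(2+2\cdot4^j)a_ju^{2j})$. This replaces $P_j$ by $\bar P_j=P_j-(2+2\cdot4^j)u^{2j}$.

\medskip
\emph{Step 1: $n\leq8$.} Consider closed $2f$-manifolds $F$ with complex bundles $\nu_1,\nu_2$ of rank two and weights $1,2$, such that
$$c(\nu_1)=1+4t+\alpha,\qquad c(\nu_2)=1-2t+4\beta,\qquad p_1(F)=2\alpha+8\beta-20t^2$$
non-equivariantly, where $t\in H^2(F)$ and $\alpha,\beta\in H^4(F)$. By (B) the numbers in $t$, $\alpha$, $\beta$ and the $P_j(F)$, $j\geq2$, can be prescribed. The disc bundle of $\nu_1\oplus\nu_2$ has type $10$, and $n=f+4$. Setting $u=1$, put
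$$e_1=e(\nu_1)=1+4t+\alpha,\qquad e_2=\tfrac14e(\nu_2)=1-t+\beta,$$
$$z=\tfrac12P_1(\nu_1)-1=4t+8t^2-\alpha.$$
By (L), part (i) of the closing lemma applies if $\int_Fe_1Q/e_2=0$ for all monomials $Q$ of degree less than $2f$ in the Pontryagin classes of $\nu_1$ and $TF\oplus\nu_2$. It then yields a block satisfying (b). There is no condition for $f=0$. For $f=2$ we need $Q=1$, and for $f=4$ we need $Q=1,z$. For $f=6$ we need $Q=1,z,z^2,e_1^2$ and $P_2(TF\oplus\nu_2)$.

Write $\mu(Q)=\int_FQ/(e_1e_2)$. The values of $\mu$ on monomials in the $\bar P_j$ give the coefficients of the series. To compute them, note that $P_j(\nu_1)$ and $4^{-j}P_j(\nu_2)$ are the sums of the $2j$-th powers of the roots of $x^2-(2+4t)x+e_1$ and of $x^2-(2-t)x+e_2$.

For $f=0$ we get $u^{-4}=0$ in $C$. So $C^4$ is spanned by $a_2$.

For $f=2$ the condition on the numbers is $5t^2+\alpha-\beta=0$. The choice $(t^2,\alpha,\beta)=(0,1,1)$ has $\mu(1)=-2$. The choice $(1,4,9)$ has $\mu(1)=0$, $\mu(\bar P_2)=-1440$ and $\mu(\bar P_3)=-15120$. So $C^6$ is spanned by $a_3$, and also by $a_2u^{-2}$.

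For $f=4$ the conditions are
$$\beta^2=\alpha\beta-5t^4-t^2\alpha+11t^2\beta,\qquad\alpha^2=\alpha\beta+60t^4+7t^2\alpha-32t^2\beta.$$
After eliminating $\alpha^2$ and $\beta^2$ one finds the following coefficients.
$$\begin{array}{c|rrrr}
&t^4&t^2\alpha&t^2\beta&\alpha\beta\\ \hline
\mu(1)&260&-35&-32&3\\
\mu(\bar P_3)/30&772&-259&-64&195\\
\mu(\bar P_2^2)/144&-500&-289&1744&289\\
\mu(\bar P_4)/28&1100&-2633&5248&2313
\end{array}$$
The kernel of the first two rows is spanned by $(3,24,0,20)$ and $(0,-1,1,-1)$. The last two rows send these to the independent vectors $(-2656,-13632)$ and $(1744,5568)$. So the matrix is invertible. Since $C^8$ is spanned by $u^{-8}$, $a_3u^{-2}$, $a_2^2$ and $a_4$, it vanishes.

\medskip
\emph{Step 2: three blocks for each even $n\geq10$.} For $s=1$, the series (\ref{disc}) comes from a block whenever $\sum y_i=0$: choose the base with $p_1=-\sum y_i^2$ and $P_j=0$ for $j\geq2$. This gives blocks for $g^2\psi_2$, for $g^3\psi_3$, and for the coefficient $\Gamma$ of $\tau^{n-10}$ in $g(u+\tau)g(u-\tau)$. By (\ref{double}) there is a block for $g(u)g(2u)$.

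Put $\chi=\psi_1(2u)-2\psi_1(u)$. Over $S^2$, take a rank two bundle of weight $1$ and degree $-2$, and a line bundle of weight $2$ and degree $1$. Part (i) of the closing lemma applies for dimension reasons and gives a block for $g(u)^2g(2u)\chi$. Taking products, we obtain blocks of type $10$ and dimension $2n$ for
$$g(u)^8\Gamma,\qquad g(u)^4g(2u)\psi_3\Gamma,\qquad g(u)^4g(2u)\chi\psi_2\Gamma.$$
Their non-free sets are submanifolds of codimension $20$, $12$ and $12$.

Scale the three series to have leading term $u^{-n}$, and put $m=2j$. The coefficients of $a_ju^{m-n}$ in the second minus the first, and in the third minus the second, are
$$\Delta_1(m)=2^m-4-3\tbinom m3,\qquad\Delta_2(m)=\tfrac m3(2^m-4)+2\tbinom m2+3\tbinom m3.$$
We have $\Delta_2/\Delta_1=m/3+\epsilon(m)$, where $\epsilon(m)=m^2(m^2-1)/(6\Delta_1(m))$. For $m=8,10,12,14$ the values of $\epsilon$ are $8,\frac52,1,\frac5{12}$, and $0<\epsilon(m)<\frac23$ for $m\geq14$. So $\Delta_2/\Delta_1$ takes different values at $n-2$ and $n$. The three blocks therefore eliminate $u^{-n}$, $a_{n/2-1}u^{-2}$ and $a_{n/2}$, and we get
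$$C^n=\sum_{n-2j\geq4}a_jC^{n-2j}.$$
By Step 1, the terms with $n-2j=4$ or $6$ lie in $a_2C^{n-4}$. So $C^{10}$ is spanned by $a_2a_3$, and by induction it only remains to show that $C^{10}=0$.

\medskip
\emph{Step 3: $n=10$.} We return to the unnormalized series. Given an even series, apply $\hat A$ to its coefficients and multiply by $e^{-10u^2/24}$. Call the result $H$. Put $w=\sinh^2(u/2)$, and let $\ell$ be the residue of $H(1+w)^2\,dw/w$ at $w=0$. The linear form $\ell$ vanishes on $u^2A[[u^2]]$, and $\ell(a_2a_3)\neq0$.

For each of our blocks, $H$ is the sum of the local contributions to the equivariant $\hat A$-genus. It is a rational function of $w$ with poles at most at $0$ and $-1$. It is $O(w^{-3})$ at infinity, since the weights at each fixed point add up to at least $6$. So $-\ell$ is the residue at $w=-1$. Now $1+w$ has a double zero at $u=\pi i$. Hence $\ell=0$ if the pole of $H$ at $u=\pi i$ has order at most $4$, and $\ell\neq0$ if it has order exactly $6$.

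To show that $a_2a_3$ spans $C^{10}$ we used only the blocks of Step 2 and those of Step 1 with $f\leq2$. For all of these the pole has order at most $4$. It therefore suffices to find a block as in Step 1 with $f=6$ and a pole of order exactly $6$. For $u=\pi i+v$ its function $H$ is a non-zero constant times
$$v^{-8}\int_F\frac1{e_2}-v^{-6}\int_F\frac{7+2z}{12e_2}+O(v^{-4}).$$
So we need $\int_F1/e_2=0\neq\int_Fz/e_2$, in addition to the five conditions of Step 1. The condition for $P_2(TF\oplus\nu_2)$ can be met at the end by choosing the number $P_2(F)\alpha$.

If the other requirements were incompatible, there would be constants such that, for
$$R=z-\gamma-e_1(\gamma_0+\gamma_1z+\gamma_2z^2+\gamma_3e_1^2),$$
the part of $R/e_2$ of cohomological degree $12$ vanishes in $\Q[t,\alpha,\beta]$. Setting $t=0$ shows that $R|_{t=0}=0$. So $\gamma=1$, and the bracket equals $-1+\gamma_3(e_1^2-(1-z)^2)$. Thus
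$$R=8t(1+t)\bigl(1-2\gamma_3e_1(1+\alpha-4t^2)\bigr).$$
The coefficient of $t^2\alpha^2$ in $R/e_2$ is $-32\gamma_3$, so $\gamma_3=0$. But then the coefficient of $t^2\beta^2$ is $32$, a contradiction. Hence $C^{10}=0$.\proofend

A closed simply connected manifold with finite $\pi_2$ and $\pi_4$ has $b_2=b_4=0$. In dimensions $4$ and $8$ all its Pontryagin numbers therefore vanish, by the signature theorem. So for $r=4$ only dimension $12$ is left undecided.

For larger $r$ our proof gives no explicit value of $D(r)$. We also do not know whether Theorem \ref{main} holds with $S^1$ replaced by an arbitrary compact Lie group.

\begin{thebibliography}{99}
\bibitem{AD} M. Amann and A. Dessai, The $\hat A$-genus of $S^1$-manifolds with finite second homotopy group, C. R. Math. Acad. Sci. Paris 348 (2010), 283--285; arXiv:0811.0840.
\bibitem{AD2} M. Amann and A. Dessai, Addendum to ``The $\hat A$-genus of $S^1$-manifolds with finite second homotopy group'', arXiv:2302.00051.
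\bibitem{AH} M. F. Atiyah and F. Hirzebruch, Spin-manifolds and group actions, in: Essays on Topology and Related Topics, Springer (1970), 18--28.
\bibitem{HT} A. Hattori and H. Taniguchi, Smooth $S^1$-action and bordism, J. Math. Soc. Japan 24 (1972), 701--731.
\bibitem{HH} H. Herrera and R. Herrera, $\hat A$-genus on non-spin manifolds with $S^1$ actions and the classification of positive quaternion-K\"ahler 12-manifolds, J. Differential Geom. 61 (2002), 341--364.
\bibitem{HH2} H. Herrera and R. Herrera, Erratum to \cite{HH}, J. Differential Geom. 90 (2012), 521.
\bibitem{Ka} J. Kalkman, Cohomology rings of symplectic quotients, J. Reine Angew. Math. 458 (1995), 37--52.
\bibitem{Wa} C. T. C. Wall, Surgery on Compact Manifolds, 2nd ed., Amer. Math. Soc. (1999).
\bibitem{Wi} M. Wiemeler, Rigidity of elliptic genera for nonspin manifolds, Algebr. Geom. Topol. 25 (2025), 2083--2097; arXiv:2212.01059.
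\end{thebibliography}

\end{document}
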